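\documentclass[aps,prd,amsmath,amssymb,eqsecnum,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MZp}{M_{Z'}}
\begin{document}

\title{Symmetry-protected leptophobic $Z'$ bosons in the secluded UMSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a secluded UMSSM in which an exchange symmetry forbids gauge kinetic mixing to all orders in perturbation theory. The model is anomaly free with integer charges, is family universal and generates the $\mu$ term dynamically. Leptons and down-type quarks are exactly neutral, and one condition on the soft masses also removes the tree-level $Z$--$Z'$ mass mixing. The remaining di-lepton width is a finite prediction. At one loop, for exotic masses between $\MZp$ and $4\MZp$, it is below $1.2\times10^{-4}$ of the di-jet width and within a factor of four of the minimum set by rescattering. In the existing leptophobic secluded UMSSM, by contrast, we show that anomaly cancellation forces kinetic mixing to run, and that running from the unification scale raises the same ratio to about $1/4$.
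\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An additional $U(1)'$ gauge group can explain the size of the higgsino mass $\mu$ in the Minimal Supersymmetric Standard Model (MSSM). In these extended models (UMSSMs), the bare mass is forbidden and an effective one arises from the Vacuum Expectation Value (VEV) of a Standard Model (SM) singlet $S$ \cite{Langacker}. In the {\it secluded} version \cite{ELL}, further singlets supply most of the $Z'$ mass, which is then independent of $\mu$. The main obstacle to a light $Z'$ is the Drell-Yan (DY) channel at the Large Hadron Collider (LHC), which excludes the usual benchmarks below about 4.5 TeV \cite{ATLAS}.

A leptophobic $Z'$ avoids this bound. In $E_6$ models, leptophobia occurs at one particular value of the kinetic mixing with hypercharge \cite{BKM,Araz}. The resulting decay into charginos is now the subject of a dedicated CMS search \cite{CMSchargino}. Frank, Hi\c{c}y\i lmaz, Moretti and \"Ozdal \cite{FHMO} proposed a secluded UMSSM that needs no such mixing, because its leptons are neutral from the start. Its $Z'$ is also approximately $d$-quark-phobic.

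Kinetic mixing is, however, generated by loops \cite{Holdom}, and it still limits recent leptophobic models \cite{DHX}. The standard remedy is to make the trace of hypercharge times the new charge vanish \cite{CM,LN,DY}. This is a one-loop condition. If quark loops are cancelled by colorless fields, for example, gluon exchange spoils the cancellation at two loops. Protection to all orders is known in two other settings. Foot, He, Lew and Volkas \cite{Foot} forbade the mixing of a leptophilic $L_\mu-L_\tau$ boson with a symmetry that exchanges muons and taus. Fox, Liu, Tucker-Smith and Weiner \cite{Fox} coupled a $Z'$ to neutral SM quarks through vector-like ones. They noted that oppositely charged partners cancel the logarithmic mixing and that a non-Abelian embedding forbids it. In both settings the Higgs doublets are neutral, so the new gauge group does not forbid $\mu$.

In this work we combine the exchange symmetry of \cite{Foot} with the quark mixing of \cite{Fox} and solve the anomaly conditions that arise when $\mu$ is forbidden. To our knowledge, the result is the first leptophobic UMSSM whose kinetic mixing is absent to all orders. It uses four singlets, as in \cite{FHMO}, and it makes the $d$-quark-phobia of that model exact at tree level. All our results are analytic.

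The paper proceeds as follows. In Sec.~\ref{sec:mixing} we compute the kinetic mixing in the model of \cite{FHMO}. We present the new model in Sec.~\ref{sec:model} and derive its lepton couplings and the DY constraint in Sec.~\ref{sec:bounds}. Light neutralinos and $Z'$ decays are discussed in Sec.~\ref{sec:signal}, and we conclude in Sec.~\ref{sec:conclusion}. Anomaly cancellation and minimality are established in the Appendix.

\section{Kinetic mixing in the secluded $U(1)'$ model}
\label{sec:mixing}

We denote the $U(1)'$ charge by $X$ and set $X_S=1$. For neutral leptons and family-universal charges, invariance of the Yukawa couplings and of $\hat S\hat H_u\hat H_d$ leaves one parameter $a$ \cite{BKM}:
\begin{equation}
X_L=X_{e^c}=X_{H_d}=0,\qquad X_{H_u}=-1,\qquad X_Q=-X_{d^c}=a,\qquad X_{u^c}=1-a .
\label{eq:charges}
\end{equation}
The choice made in \cite{FHMO} is $a=1/9$.

With the covariant derivative $\partial_\mu+iYB_\mu+iXA'_\mu$, the Abelian kinetic terms and their one-loop running with the energy scale $E$ are \cite{BKM}
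\begin{equation}
{\cal L}=-\tfrac14K_{YY}B_{\mu\nu}B^{\mu\nu}-\tfrac14K_{XX}F'_{\mu\nu}F'^{\mu\nu}-\tfrac12K_{YX}B_{\mu\nu}F'^{\mu\nu},
\qquad
\frac{dK_{YX}}{d\ln E}=-\frac{\Tr\,YX}{8\pi^2}.
\label{eq:RGE}
\end{equation}
Traces run over all components of all chiral superfields. The shift $B\to B+\eta A'$, with $\eta=-g_Y^2K_{YX}$ and $g_Y^2=1/K_{YY}$, removes the cross term. The $Z'$ then couples to $g'(X+\eta Y)$, where $g'^{-2}=K_{XX}-K_{YX}^2/K_{YY}$. At any one scale, mixing can therefore be traded for a change of charges. Setting $\eta=0$ only at $\MZp$ is the same adjustment as in $E_6$ models, so the relevant question is whether $\eta=0$ persists from one scale to another.

Suppose, as in \cite{FHMO}, that all exotics with hypercharge form pairs that get their mass from $\langle S\rangle$. A pair of dimension $d$, hypercharges $\pm Y$ and charges $X,\bar X$ has $X+\bar X=-1$, so
\begin{equation}
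d\,Y(X^2-\bar X^2)=-d\,Y(X-\bar X).
\end{equation}
The exotic contributions to $\Tr\,YX^2$ and $\Tr\,YX$ are thus opposite. The MSSM fields contribute
\begin{align}
\Tr_{\rm MSSM}\,YX&=3a-6(1-a)-3a-1=6a-7,\nonumber\\
\Tr_{\rm MSSM}\,YX^2&=3a^2-6(1-a)^2+3a^2+1=12a-5 .
\end{align}
Cancellation of the anomaly $\Tr\,YX^2$ makes the exotics add $12a-5$ to $\Tr\,YX$. Whatever their number, representations and charges,\footnote{In the units of \cite{FHMO}, where $X_S=9\alpha$, the exotic term is $-33\alpha$. That paper lists this combination as $+33\alpha$, but its quadratic anomaly equation gives the negative sign.}
\begin{equation}
\Tr\,YX=18a-12 .
\label{eq:trace}
\end{equation}
This vanishes only at $a=2/3$, where down-type quarks make up $12/17$ of the di-jet width. No model of this class is both $d$-quark-phobic and free of kinetic mixing.

For $a=1/9$ the trace is $-10$. At the TeV scale $g_Y^2/8\pi^2\simeq1.7\times10^{-3}$. If $K_{YX}$ vanishes at $\Lambda=2\times10^{16}$ GeV, Eq.~(\ref{eq:RGE}) gives
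\begin{equation}
\eta(\MZp)=10\,\frac{g_Y^2}{8\pi^2}\ln\frac{\Lambda}{\MZp}\simeq0.50
\qquad(\MZp=2.3\ {\rm TeV}).
\end{equation}
We measure leptophobia by the ratio of the di-lepton width to the width into the five light quarks,
\begin{equation}
R_\ell\equiv\frac{\Gamma(e^+e^-)+\Gamma(\mu^+\mu^-)}{\Gamma(jj)}
=\frac{\frac52\eta^2}{3\left[5(a+\frac\eta6)^2+2(1-a-\frac{2\eta}3)^2+3(a-\frac\eta3)^2\right]}\simeq0.25 .
\label{eq:Rold}
\end{equation}
Leaving the exotics out of the running does not restore leptophobia. The trace is then $-19/3$, which gives $\eta\simeq0.32$ and $R_\ell\simeq0.08$.

\section{The secluded $U(1)'$ model with an exchange symmetry}
\label{sec:model}

\subsection{Superfields and superpotential}

The field content is given in Table~\ref{tab:fields}. Each superfield with $X\neq0$ has a partner with the same SM quantum numbers and opposite $X$. We impose a $Z_2$ symmetry ${\cal C}$ that exchanges the partners, reverses the sign of the $U(1)'$ vector superfield and leaves the SM vector superfields unchanged. It acts on the neutral chiral superfields by the signs shown. All gauge anomalies cancel, as we verify in the Appendix.

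\begin{table}[h]
\renewcommand{\arraystretch}{1.25}\setlength\tabcolsep{8pt}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
Superfield & Generations & $U(1)_Y\otimes SU(2)_L\otimes SU(3)_C$ & $X$ & ${\cal C}$\\
\hline
$\hat Q$ & 3 & $(\frac16,{\bf2},{\bf3})$ & $0$ & $+$\\
$\hat d^c$ & 3 & $(\frac13,{\bf1},\bar{\bf3})$ & $0$ & $+$\\
$\hat L$ & 3 & $(-\frac12,{\bf2},{\bf1})$ & $0$ & $+$\\
$\hat e^c$ & 3 & $(1,{\bf1},{\bf1})$ & $0$ & $+$\\
$\hat u^c_\pm$ & 3 & $(-\frac23,{\bf1},\bar{\bf3})$ & $\pm1$ & exchanged\\
$\hat U$ & 3 & $(\frac23,{\bf1},{\bf3})$ & $0$ & $-$\\
\hline
$\hat H_\pm$ & 1 & $(\frac12,{\bf2},{\bf1})$ & $\pm1$ & exchanged\\
$\hat H_d$ & 1 & $(-\frac12,{\bf2},{\bf1})$ & $0$ & $+$\\
$\hat H_d'$ & 1 & $(-\frac12,{\bf2},{\bf1})$ & $0$ & $-$\\
$\hat\varphi_\pm$ & 1 & $(\frac12,{\bf2},{\bf1})$ & $\pm3$ & exchanged\\
$\hat\psi_\pm$ & 1 & $(-\frac12,{\bf2},{\bf1})$ & $\pm2$ & exchanged\\
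$\hat S_\pm$ & 1 & $(0,{\bf1},{\bf1})$ & $\pm1$ & exchanged\\
$\hat T_\pm$ & 1 & $(0,{\bf1},{\bf1})$ & $\pm2$ & exchanged\\
\hline\hline
\end{tabular}
\caption{\label{tab:fields} Chiral superfields of the model. A subscript $\pm$ gives the sign of $X$. Matter parity is odd in the upper block and even in the lower one.}
\end{table}

The most general cubic superpotential allowed by the gauge group, ${\cal C}$ and matter parity is
\begin{align}
W={}&Y_u^{ij}\hat Q_i(\hat u^c_{+j}\hat H_-+\hat u^c_{-j}\hat H_+)
-Y_d^{ij}\hat Q_i\hat H_d\hat d^c_j-Y_e^{ij}\hat L_i\hat H_d\hat e^c_j
+h^{ij}\hat U_i(\hat S_+\hat u^c_{-j}-\hat S_-\hat u^c_{+j})\nonumber\\
&+\lambda(\hat S_+\hat H_-+\hat S_-\hat H_+)\hat H_d
+\lambda'(\hat S_+\hat H_--\hat S_-\hat H_+)\hat H_d'
+\frac\kappa2(\hat S_+^2\hat T_-+\hat S_-^2\hat T_+)\nonumber\\
&+f(\hat S_+\hat\varphi_-\hat\psi_++\hat S_-\hat\varphi_+\hat\psi_-)
+\epsilon(\hat S_+\hat H_+\hat\psi_-+\hat S_-\hat H_-\hat\psi_+).
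\label{eq:W}
\end{align}
We take $\lambda,\lambda',\kappa$ and $f$ positive. As in \cite{ELL}, singlet bilinears appear only among the soft terms. Neutrino masses can arise from the invariant operator $(\hat L\hat H_+)(\hat L\hat H_-)$.

Every SM-invariant product of two SM-charged superfields has odd $X$. Gauge invariance therefore forbids a bare $\mu$ term and all bare masses for the SM-charged exotics. It also forbids renormalizable superpotential couplings of $\hat T_\pm$ to these fields, so $\hat T_\pm$ form the secluded sector. The model escapes Eq.~(\ref{eq:trace}) because singlets of both signs give mass to the exotics.

\subsection{Absence of kinetic mixing}

The operator $B_{\mu\nu}F'^{\mu\nu}$ is odd under ${\cal C}$, so the symmetry sets $K_{YX}=0$. We allow the soft terms and the VEVs to break ${\cal C}$. Even so, {\it $K_{YX}=0$ holds at every scale, to all orders in perturbation theory}, in minimal subtraction.

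To see this, first set all dimensionful parameters to zero. Consider any supergraph with one external hypercharge leg and one external $U(1)'$ leg. Its group factor is a contraction of generators and Yukawa couplings over the indices of the chiral superfields. The contraction does not change if we apply the orthogonal matrix ${\cal C}$ to every index. This operation preserves the Yukawa couplings and the SM generators, and sends $X\to-X$. Each internal $U(1)'$ line brings two factors of $X$, since no mixed propagator exists, and the external leg brings one. The group factor thus equals its own negative and vanishes. The same argument shows that all counterterms of this massless theory respect ${\cal C}$, so it also covers graphs with counterterm insertions.

In minimal subtraction, counterterms are polynomial in the dimensionful parameters, and those of dimension-four operators do not depend on them at all \cite{Collins}. Restoring the soft terms and the VEVs therefore generates no counterterm for $K_{YX}$. The $Z'$ couplings to leptons and down-type quarks then have no free parameter of their own. They are finite functions of the masses and couplings, with no logarithm of the cutoff.

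\subsection{Vacuum and mass spectrum}

We write
\begin{equation}
\langle S_+\rangle=s_+=v_S\cos\theta,\qquad
\langle S_-\rangle=s_-=v_S\sin\theta,\qquad
\langle T_\pm\rangle=t,\qquad c\equiv\cos2\theta .
\label{eq:vevs}
\end{equation}
Any $v_S,t>0$ and $0<c<1$ can be realized as the global minimum of the tree-level singlet potential. Let $D=|S_+|^2-|S_-|^2+2|T_+|^2-2|T_-|^2$ and $m_0^2>0$, and consider
\begin{equation}
V=\kappa^2\sum_\pm\left(\left|S_\pm T_\mp-tS_\pm^*\right|^2+\frac14\Big|S_\pm^2-\frac{s_\pm^2}{t}T_\mp^*\Big|^2\right)
+\frac{g'^2}2(D-c\,v_S^2)^2+m_0^2\left|S_-\cos\theta-S_+^*\sin\theta\right|^2 .
\label{eq:V}
\end{equation}
The quartic terms are exactly the $F$ and $D$ terms of the singlets. Apart from a constant, the rest consists of soft masses, the trilinears $S_\pm^2T_\mp$ and the bilinear $S_+S_-$. All of these are gauge invariant.

The potential is non-negative and vanishes at (\ref{eq:vevs}). At any zero, $S_+$ and $S_-$ are non-zero, because otherwise all four fields would vanish and $D\ne c\,v_S^2$. The first two squares then give $T_\mp=tS_\pm^*/S_\pm$ and $|S_\pm|=s_\pm$, and the last makes the phases of $S_\pm$ opposite. The zeros therefore form a single gauge orbit.

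To find the flat directions, put $S_\pm=s_\pm e^{\sigma_\pm+i\alpha_\pm}$ and $T_\mp=te^{\tau_\mp+i\beta_\mp}$. To first order, the arguments of the same squares are proportional to
\begin{equation}
\tau_\mp+i(2\alpha_\pm+\beta_\mp),\qquad
2\sigma_\pm-\tau_\mp+i(2\alpha_\pm+\beta_\mp),\qquad
\sigma_--\sigma_++i(\alpha_++\alpha_-).
\end{equation}
These vanish together only along the gauge direction, so all seven physical singlet scalars are massive. The $Z'$ mass is
\begin{equation}
\MZp^2=2g'^2(v_S^2+8t^2).
\end{equation}
Increasing $t$ at fixed $\kappa t$ raises $\MZp$ while the soft terms stay bounded. This is the secluded mechanism of \cite{ELL}.

In this vacuum we define
\begin{align}
\hat u^c_j&=\hat u^c_{+j}\cos\theta+\hat u^c_{-j}\sin\theta, &
\hat U^c_j&=\hat u^c_{-j}\cos\theta-\hat u^c_{+j}\sin\theta,\nonumber\\
\hat H_u&=\hat H_+\cos\theta+\hat H_-\sin\theta, &
\hat H_u'&=\hat H_-\cos\theta-\hat H_+\sin\theta .
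\end{align}
For $\epsilon\to0$ the mass terms of the SM-charged fields are
\begin{equation}
W\supset v_S\Big[h^{ij}\hat U_i\hat U^c_j+\lambda(\hat H_u\sin2\theta+c\,\hat H_u')\hat H_d+\lambda'\hat H_u'\hat H_d'
+f\cos\theta\,\hat\varphi_-\hat\psi_++f\sin\theta\,\hat\varphi_+\hat\psi_-\Big].
\end{equation}
For invertible $h$, all exotics are massive. We call the heavy quark masses $M_i$. For $\lambda\ll\lambda'$, which we assume, one higgsino pair has mass $M_H\simeq\lambda'v_S$ and the other has
\begin{equation}
\mu\simeq\lambda v_S\sin2\theta .
\end{equation}
The heavy quarks decay through $Y_u$. The extra doublets decay through $\epsilon$, which we take small enough to neglect elsewhere.

The diagonal matrix element of $X$ is $+c$ for $\hat u^c_j$ and $\hat H_u$, and $-c$ for $\hat U^c_j$ and $\hat H_u'$. Among the SM fermions, the $U(1)'$ boson therefore couples only to $u_R$, $c_R$ and $t_R$, with the common strength $g'c$. This universality holds for any invertible $h$, since the angle $\theta$ is the same for all generations. Electroweak breaking corrects it by terms quadratic in the ratios of up-type quark masses to $M_i$.

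\section{Gauge boson mixing and mass constraints}
\label{sec:bounds}

\subsection{Mass mixing}

The Higgs kinetic terms give the off-diagonal mass term
\begin{equation}
M^2_{ZZ'}=-2\,\frac{g'}{g_Z}\,x\,M_Z^2,\qquad
x=\frac{|\langle H_+\rangle|^2-|\langle H_-\rangle|^2}{(174\ {\rm GeV})^2},
\label{eq:x}
\end{equation}
where $g_Z^2=g_Y^2+g_2^2$. With only the two doublets of Eq.~(\ref{eq:charges}), one has $x=-\sin^2\beta$, where $\tan\beta=\langle H_u\rangle/\langle H_d\rangle$. This cannot vanish, and electroweak precision data accordingly restrict the charges in \cite{FHMO}.

Additional doublets can cancel the mixing \cite{BKM,GG}, and here ${\cal C}$ already supplies the one needed. At large $\tan\beta$, where mixing with the $Y=-\frac12$ scalars can be dropped, the mass matrix of the scalars $(H_+,H_-)$ is
\begin{equation}
\begin{pmatrix}
m_+^2+(\lambda^2+\lambda'^2)s_-^2 & (\lambda^2-\lambda'^2)s_+s_-\\
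(\lambda^2-\lambda'^2)s_+s_- & m_-^2+(\lambda^2+\lambda'^2)s_+^2
\end{pmatrix}.
\end{equation}
The soft masses $m_\pm^2$ include the $D$ term. The SM-like doublet is the lighter eigenvector. It has $x\simeq c$ when $m_+^2=m_-^2$. It equals $(H_++H_-)/\sqrt2$, so that $x=0$, when
\begin{equation}
m_+^2-m_-^2=(\lambda^2+\lambda'^2)\,c\,v_S^2 .
\label{eq:xzero}
\end{equation}
At that point the effective up-type Yukawa matrix is $Y_u\sqrt{(1+\sin2\theta)/2}$, which is unsuppressed. Unlike $K_{YX}=0$, Eq.~(\ref{eq:xzero}) is a choice of parameters. We therefore give results both for $x=0$ and for the whole range $|x|\le c$.

\subsection{The di-lepton width}

We work at one loop and neglect electroweak breaking inside loops, as well as the lepton Yukawa couplings. We include no soft mass mixing the two Abelian gauginos. No vertex graph then contributes, and the loop amplitude for $Z'\to\ell^+\ell^-$ comes from the $B$--$A'$ vacuum polarization at $p^2=\MZp^2$.

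Hypercharge commutes with the mass matrices, so only the diagonal elements $X_{nn}$ in the mass basis enter. The standard fermion and scalar loops give
\begin{equation}
\eta=\frac{g_Y^2}{8\pi^2}\sum_nd_nY_nX_{nn}\,I_n(m_n),\qquad
I_{F,B}(m)=\frac12\int_0^1dz\,w_{F,B}(z)\ln\left[\frac{m^2}{\MZp^2}-z(1-z)-i0\right].
\label{eq:eta}
\end{equation}
Here $n$ runs over multiplets of dimension $d_n$, with $w_F=4z(1-z)$ for Weyl fermions and $w_B=(1-2z)^2$ for complex scalars. These weights integrate to $2/3$ and $1/3$. The renormalization scale has dropped out because $\Tr\,YX=0$. For massless particles,
\begin{equation}
I_F(0)=-\frac59-\frac{i\pi}3,\qquad I_B(0)=-\frac49-\frac{i\pi}6 .
\end{equation}

Equation (\ref{eq:eta}) holds for any spectrum. To evaluate it, we treat the SM particles and the light higgsinos as massless. We give the scalars in $\hat u^c_\pm$, $\hat\varphi_\pm$ and $\hat\psi_\pm$ a common soft mass $\tilde m$, including $D$ terms, and no left-right mixing. We denote the mass of the heavier $(H_+,H_-)$ scalar by $m_H$.

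The factors $d_nY_nX_{nn}$ are $\mp2c$ for each light and heavy antiquark, $\pm c$ for the light and heavy higgsinos, and $\pm x$ for the light and heavy Higgs scalars. They sum to $-5$ for $(\varphi_-,\psi_+)$ and to $+5$ for $(\varphi_+,\psi_-)$. With $G(m)=I_F(m)+I_B(\sqrt{m^2+\tilde m^2})$, we obtain $\eta=(g_Y^2/8\pi^2)\,c\,{\cal A}$, where
\begin{equation}
{\cal A}=2\sum_{i=1}^3\big[G(M_i)-G(0)\big]-\frac5c\big[G(fs_+)-G(fs_-)\big]
-\big[I_F(M_H)-I_F(0)\big]-\frac xc\big[I_B(m_H)-I_B(0)\big].
\label{eq:A}
\end{equation}

We now bound ${\cal A}$ throughout the region
\begin{equation}
1\ {\rm TeV}\le\MZp\le5\ {\rm TeV},\qquad
\MZp\le M_i,\,M_H,\,m_H,\,fs_\pm\le4\MZp,\qquad
\tilde m\ge\MZp,\qquad c\le0.8 .
\label{eq:region}
\end{equation}
For example, $g'=0.1$, $v_S=t=3$ TeV, $c=0.6$ and unit values of $h$, $f$ and $\lambda'$ give $\MZp=1.27$ TeV, with the exotic masses listed between 1.34 and 3 TeV. For $\MZp\le m\le4\MZp$, the argument of the logarithm in Eq.~(\ref{eq:eta}) lies between $3/4$ and $16$. Hence
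\begin{equation}
I_F(m)-I_F(0)\in[0.45,\,1.48]+\frac{i\pi}3,\qquad
I_B(m)-I_B(0)\in[0.39,\,0.91]+\frac{i\pi}6 .
\label{eq:intervals}
\end{equation}
This controls the last two terms of Eq.~(\ref{eq:A}). The scalar part of $G(M_i)-G(0)$ lies between $0$ and $\frac16\ln(1+\frac{64}3)<0.52$, so the first term lies in $[2.7,\,12.0]+2\pi i$.

For the second term, put $r=m^2/\MZp^2\ge1$ and $\tilde r=\tilde m^2/\MZp^2\ge1$. Then
\begin{equation}
\frac{dG}{d\ln m}=\int_0^1dz\left[\frac{r\,w_F}{r-z(1-z)}+\frac{r\,w_B}{r+\tilde r-z(1-z)}\right]\in\left[\frac23,\,\frac{11}9\right].
\end{equation}
Since $\ln(s_+/s_-)={\rm artanh}\,c$ lies between $c$ and $1.374\,c$, the second term lies in $[-8.40,\,-3.33]$. The first three terms together have real part in $[-7.2,\,8.3]$ and imaginary part $5\pi/3$. More precisely, the upper end is $12.0-3.33-0.45=8.22$, so that
\begin{equation}
|{\cal A}|\le9.8+1.1\,\frac{|x|}{c} .
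\label{eq:Abound}
\end{equation}

Let $(g_L,g_R)$ be the charged-lepton couplings in units of $g'$, so that $R_\ell=(|g_L|^2+|g_R|^2)/3c^2$. Equations (\ref{eq:x}) and (\ref{eq:eta}) give
\begin{equation}
(g_L,g_R)=-\eta\,\big(\tfrac12,\,1\big)-\frac{2xM_Z^2}{\MZp^2-M_Z^2}\,\big(\sin^2\theta_W-\tfrac12,\ \sin^2\theta_W\big).
\end{equation}
In the region (\ref{eq:region}), $g_Y^2/8\pi^2$ lies between $1.65\times10^{-3}$ and $1.70\times10^{-3}$. The two vectors then have lengths of at most $1.91\times10^{-3}\,c\,|{\cal A}|$ and $6.0\times10^{-3}\,|x|$. The triangle inequality and Eq.~(\ref{eq:Abound}) yield, at this order,
\begin{equation}
R_\ell<1.2\times10^{-4}\quad(x=0),\qquad\qquad
R_\ell<2.5\times10^{-4}\quad(|x|\le c).
\label{eq:Rnew}
\end{equation}
Both values are three orders of magnitude below Eq.~(\ref{eq:Rold}).

Little room is left for further suppression. The imaginary part of ${\cal A}$ describes on-shell quarks and higgsinos rescattering into leptons. For $x=0$ it equals $5\pi/3$ and implies $R_\ell>3\times10^{-5}$. A kinetic mixing parameter is real and cannot cancel it. Even if ${\cal C}$ were given up and $K_{YX}$ tuned freely, $R_\ell$ could be lowered by less than a factor of four.

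\subsection{The Drell-Yan constraint}

In the narrow width approximation, the rate into one lepton flavor is $\frac12R_\ell\,\sigma_{jj}$, where $\sigma_{jj}=\sigma(pp\to Z')\,{\rm BR}(Z'\to jj)$. Parton densities and the total width cancel in this relation. The ATLAS limit on the fiducial di-lepton rate is about $0.014$ fb at its strongest \cite{ATLAS}. That search therefore excludes no point of the region (\ref{eq:region}) with $|x|\le c$ and $\sigma_{jj}<110$ fb. For $x=0$ the range extends to $230$ fb.

For comparison, the 2.3 TeV benchmark of \cite{FHMO} has $\sigma_{jj}=41$ fb at 13 TeV. At that di-jet rate, Eq.~(\ref{eq:Rold}) corresponds to about $5$ fb per lepton flavor, far above the limit of order $0.1$ fb at that mass. Equation (\ref{eq:Rnew}) corresponds to less than $0.006$ fb.

\section{Neutralinos and $Z'$ signal at colliders}
\label{sec:signal}

A light singlino, the dark matter candidate of \cite{FHMO}, follows here from the secluded limit. Before electroweak breaking, the mass matrix of each pair $(\tilde S_\pm,\tilde T_\mp)$ satisfies
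\begin{equation}
\kappa\begin{pmatrix}t&s_\pm\\ s_\pm&0\end{pmatrix}\begin{pmatrix}s_\pm\\-t\end{pmatrix}=\begin{pmatrix}0\\ \kappa s_\pm^2\end{pmatrix}.
\end{equation}
The two vectors on the left span a plane. Absence of mass mixing with the $U(1)'$ gaugino is one linear condition, so some unit vector in this plane satisfies it. The full mass matrix maps that vector to one of length at most $\kappa v_S^2/t$. Its smallest singular value therefore obeys
\begin{equation}
m_{\rm singlino}\le\frac{\kappa v_S^2}{t}.
\end{equation}
This state is lighter than the higgsinos whenever $\kappa v_S/t<\lambda\sin2\theta$.

A massless Weyl fermion of charge $X$ contributes $g'^2X^2\MZp/24\pi$ to the $Z'$ width, and a complex scalar contributes half as much. Using the equivalence theorem for the longitudinal $W$ and $Z$, we find at tree level
\begin{equation}
\Gamma(jj):\Gamma(t\bar t):\Gamma(\tilde\chi_1^+\tilde\chi_1^-):\Gamma(W^+W^-):\Gamma(Zh)
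=6:3:1:\frac{x^2}{2c^2}:\frac{x^2}{2c^2}.
\end{equation}
Decays into neutralinos and singlet scalars add to the total width without changing these ratios. The chargino signal studied in \cite{Araz,FHMO,CMSchargino} is thus retained at nearly the same strength relative to di-jets, while the di-boson modes disappear at $x=0$. Table~\ref{tab:compare} compares the two models. As a check on the counting, its entry $0.20$ for charginos agrees with the value $0.19$ implied by both benchmarks of \cite{FHMO}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}\setlength\tabcolsep{8pt}
\begin{tabular}{l|c|c}
 & Model of \cite{FHMO} & This work\\
\hline\hline
Running of $K_{YX}$ & one loop, $\Tr\,YX=-10$ & none, to all orders\\
$R_\ell$ at one loop & $\simeq0.25$ & $<2.5\times10^{-4}$\\
\hline
Down-type share of $\Gamma(jj)$ & $4.4\%$ & $0$\\
Mass mixing parameter $x$ & $-\sin^2\beta$ & can vanish\\
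$[\Gamma(W^+W^-)+\Gamma(Zh)]/\Gamma(jj)$ & $0.20\sin^4\beta$ & $x^2/6c^2$\\
$\Gamma(\tilde\chi_1^+\tilde\chi_1^-)/\Gamma(jj)$ & $0.20$ & $0.17$\\
\end{tabular}
\caption{\label{tab:compare} The two leptophobic secluded models. The first value of $R_\ell$ assumes $K_{YX}=0$ at $2\times10^{16}$ GeV. The second holds in the region (\ref{eq:region}) with $|x|\le c$. The last four rows are tree-level values for $\eta=0$ and $\MZp\gg M_Z$.}
\end{table}

\section{Summary and Conclusions}
\label{sec:conclusion}

Assigning zero charge to the leptons is not enough to make the $Z'$ of the secluded UMSSM leptophobic, since kinetic mixing returns through loops. We have given a model in which a symmetry prevents this.

The construction has a cost. With exotics at a few TeV, the hypercharge coupling reaches a one-loop Landau pole near $10^{15}$ GeV, so conventional gauge coupling unification is lost. (The spectrum of \cite{FHMO} also fails to unify once its exotic color triplets are included in the running.) We have not performed a parameter scan. The Higgs mass, the relic density, $(g-2)_\mu$ and the limits from di-jet \cite{CMSdijet} and chargino \cite{CMSchargino} searches remain to be studied numerically.

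Our results are the following:
\begin{itemize}
\item If all exotics get their mass from $S$, then $\Tr\,YX=18a-12$. No such model is both $d$-quark-phobic and free of kinetic mixing.
\item In the model of Table~\ref{tab:fields}, kinetic mixing needs no counterterm at any order, for arbitrary soft terms. The model is anomaly free and family universal, forbids a bare $\mu$ term and has a singlet vacuum with no physical Goldstone boson.
\item Leptons and down-type quarks are exactly neutral. One condition on the soft masses also removes the tree-level $Z$--$Z'$ mixing and the di-boson decays.
\item With that condition, the one-loop di-lepton width in the region (\ref{eq:region}) is between $3\times10^{-5}$ and $1.2\times10^{-4}$ of the di-jet width.
\item As shown in the Appendix, an exchange symmetry forces exact $d$-quark-phobia if $SU(2)_L$ is to stay perturbative up to $10^{12}$ GeV. Among such models with integer charges, ours has the fewest hypercharged exotic pairs.
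\end{itemize}

\section{Appendix: Anomaly cancellation conditions and minimality}
\label{sec:appendix}

The fields in Table~\ref{tab:fields} differ from those of the MSSM by singlets and by pairs that are vector-like under the SM group. The pure SM anomalies therefore vanish. The $SU(3)_C^2X$, $SU(2)_L^2X$, $Y^2X$, gravitational and $X^3$ anomalies are odd in $X$ and cancel between partners. The only remaining condition is
\begin{equation}
\Tr\,YX^2=\underbrace{-12}_{u^c_\pm}+\underbrace{2}_{H_\pm}+\underbrace{18}_{\varphi_\pm}\underbrace{-8}_{\psi_\pm}=0 .
\end{equation}
The symmetry ${\cal C}$ is also respected by $SU(3)_C$ and $SU(2)_L$ instantons. On the colored fields it acts by three exchanges and three sign changes, and on the weak doublets by three exchanges and one sign change. Both determinants equal $+1$.

Now consider any anomaly-free model that contains the MSSM superfields with the charges (\ref{eq:charges}), and whose other superfields are vector-like under the SM group. Assume that it has a symmetry which reverses $X$ and commutes with the SM group. Within each SM representation, the charges must then be symmetric about zero. In particular, $\hat H_u$ needs a partner, which adds one pair of doublets.

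If $a\neq0$, the three $\hat Q$ need partners as well, which adds three pairs of quark doublets. Writing $d\alpha_i^{-1}/d\ln E=-b_i/2\pi$, we then have $b_2\ge1+1+9=11$. If all new fields lie below $M=10$ TeV, then $\alpha_2^{-1}(M)\le32$. The one-loop Landau pole lies below $Me^{64\pi/11}<10^{12}$ GeV. Perturbativity up to that scale thus requires $a=0$, so both chiralities of the down-type quarks are neutral.

If $a=0$, the three $\hat u^c$ need partners, so there are at least four pairs with hypercharge. The charges fixed so far are symmetric and contribute $-12+2=-10$ to $\Tr\,YX^2$. The undetermined charges belong to three fields of type $\hat U$ and one of type $\hat H_d$. A fifth pair adds one undetermined charge to some representation and one to its conjugate. Non-zero undetermined charges must occur with opposite signs within a single representation. With at most five pairs, there are therefore two possibilities: charges $\pm n,\pm n'$ both of type $\hat U$, or $\pm n$ of type $\hat U$ and $\pm n'$ of type $\hat H_d$. Either $n$ or $n'$ may be zero. Anomaly cancellation requires, respectively,
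\begin{equation}
4n^2+4n'^2=10\qquad{\rm or}\qquad 2n^2-n'^2=5 .
\end{equation}
The first equation has no integer solution modulo 4. In the second, the left-hand side takes only the values $0,1,2,4,6,7$ modulo 8. Integer charges thus require at least six pairs with hypercharge, and Table~\ref{tab:fields} has exactly six.

For our spectrum, $b_3=0$, $b_2=4$, $b_Y=\Tr\,Y^2=22$ and $b_X=\Tr\,X^2=84$. With $\alpha_Y^{-1}\simeq94$ at an exotic mass scale $M$ of a few TeV, the hypercharge pole lies at $Me^{188\pi/22}\sim10^{15}$ GeV. The $U(1)'$ pole lies above it for $g'\le0.18$.

\end{document}
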